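\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\op}[1]{\mathcal{#1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title{Exact Rogue Waves of Non-Integrable\\ Nonlinear Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the one-dimensional nonlinear Schr\"odinger equation with a general
local nonlinearity, on a plane wave background. The focusing cubic equation is
integrable and has Peregrine's rogue wave, which is localized in both space and
time. We prove that such waves also exist without integrability. For every $k$,
any nonlinearity sufficiently close to the cubic one has a small $C^k$ correction
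for which the equation has an exact rogue wave. The correction vanishes below any
prescribed fraction of the background intensity, so at those intensities the
equation can be exactly cubic-quintic or saturable. The main step is to show that
changes of the nonlinearity can cancel the emitted radiation at all frequencies at
once. For the uncorrected cubic-quintic equation we show that the Peregrine
solution has no Lipschitz continuation as a localized wave.
\end{abstract}

\section{Introduction and Overview}
Our subject is the nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
iu_t+u_{xx}+f(|u|^2)u=0,\qquad z=(x,t)\in\R^2 .
\end{equation}
The real function $f$ describes the response of the medium to the intensity
$r=|u|^2$. We remove the carrier frequency by assuming $f(1)=0$, so that
$u\equiv1$ is a plane wave. For the focusing cubic law $f_0(r)=(r-1)/2$ the
equation is completely integrable, and it has Peregrine's solution \cite{Per}
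\begin{equation}
P=1-\frac{4(1+it)}{D},\qquad D=\jb z^2=1+x^2+t^2 .
\end{equation}
This wave reaches three times the height of the background and returns to the
background in every direction of the $(x,t)$ plane. We call a solution
$u\not\equiv1$ a \emph{rogue wave} if it is localized in the same way, that is, if
$\|u-1\|_*<\infty$, where
\[
\|v\|_*=\sup_{\R^2}\big(\jb z|v|+\jb z^2|v_x|\big).
\]
Good approximations to $P$ have been seen in optical fibers \cite{Kib} and water
tanks \cite{Cha}, although no real medium is exactly cubic. One is led to write
$f=f_0+g$ and to ask: \emph{can (\ref{nls}) have a rogue wave when $g$ destroys
integrability?}

Ankiewicz, Devine and Akhmediev \cite{ADA} computed first order corrections to $P$
under several perturbations. Ward, Kevrekidis and Whitaker \cite{WKW} stated
persistence as an open problem and continued $P$ numerically to power
nonlinearities on a periodic box. They saw ripples in the background for powers
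farther from the cubic one. Computations on lattices \cite{HCFK} suggested instead
that the Peregrine structure may not survive the loss of integrability. Rigorous
comparisons with the integrable dynamics are available on finite time intervals
\cite{Hen,ST}. Solutions localized in space and time have been constructed for
curl-curl wave equations \cite{PR} and for wave equations with variable
coefficients \cite{Henn}, in both cases on a zero background. We know of no earlier
existence proof for (\ref{nls}) with $f$ not affine. Our main result is the
following.

\begin{theorem}\label{main}
Fix an integer $k\ge2$ and $0<\eta<1$. There are an integer $m$ and constants
$\epsilon_0,C>0$ with the following property. Let $h\in C^m([0,\infty))$ be real,
with $\epsilon=\|h-f_0\|_{C^m([0,10])}\le\epsilon_0$. Then there is a real
$f\in C^k([0,\infty))$ satisfying
\[
f=h\ \text{ outside }(1-\eta,10),\qquad f(1)=0,\qquad
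\|f-f_0\|_{C^k([0,10])}\le C\epsilon,
\]
for which (\ref{nls}) has a rogue wave $u$ with $u(-x,t)=u(x,t)=u(x,-t)^*$ and
\[
|\partial^\alpha(u-P)|\le C\epsilon\jb z^{-k},\qquad|\alpha|\le k .
\]
\end{theorem}

If $h$ is cubic-quintic or saturable, then at intensities below $1-\eta$ the
equation is exactly that non-integrable model. The rogue wave passes through all
these intensities, since $u(\cdot,0)$ is real and changes sign. Scaling removes the
assumption that $h$ is nearly cubic.

\begin{cor}
Let $H$ be real and smooth on $[0,\infty)$ with $H'(0)>0$. For all small $a>0$
there is $\tilde H\in C^k$, equal to $H$ outside $(a/2,10a)$ and with
$\|\tilde H-H\|_{C^1}=O(a)$, whose Schr\"odinger equation has a rogue wave on the
plane wave of intensity $a$.
\end{cor}
\begin{proof}
Put $b=2aH'(a)$ and apply the theorem with $\eta=1/2$ to $h(r)=(H(ar)-H(a))/b$,
for which $\epsilon=O(a)$. Set $\tilde H(ar)=H(a)+bf(r)$. The solution is
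$\sqrt a\,e^{iH(a)t}u(\sqrt b\,x,bt)$.
\end{proof}

Theorem \ref{main} is false if no correction is allowed.

\begin{theorem}\label{cq}
There is $c>0$ such that, for $|\epsilon|\le1$, every classical solution of
(\ref{nls}) with $f(r)=f_0(r)+\epsilon(r-1)^2$ satisfies
$\|u-P\|_*\ge c|\epsilon|^{1/2}$.
\end{theorem}

Both theorems come from the resonance of the forcing $g(|P|^2)P$ with the stable
linear waves on the background. Its strength at frequency $\tau$ is the projection
of the forcing onto an exact mode of the linearized equation. Such projections give
the Fermi golden rule for breather modes of solvable time-dependent potentials
\cite{MSW}, and they underlie the rigidity theorems for sine-Gordon breathers
\cite{BMW,Den}. The resulting obstruction is a function of one variable, and so is
$g$. We prove that the linear map from $g$ to the obstruction is onto, and then
solve for $g$ and $u$ together.

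In \S\ref{sec:lin} we solve the linearized equation and prove Theorem \ref{cq}.
Surjectivity is proved in \S\ref{sec:control}, and Theorem \ref{main} in
\S\ref{sec:nonlin}. The longer estimates are collected in two appendices.

\medskip\noindent{\bf Notation.} A star denotes complex conjugation, and
$\jb{F,\varphi}=\re\iint F^*\varphi\,dx\,dt$. A function is \emph{symmetric} if it
has the two symmetries in Theorem \ref{main}. The space $H^a_b$ has the norm
$\|\jb z^bF\|_{H^a}$, and $L^2_b=H^0_b$. The space $Z^a_b$ consists of the real
even functions $R$ with $\jb\tau^aR\in H^b(\R)$. Lower indices are integers. We
write $e\in S^{a,b}$ if
$|\partial_\sigma^i\partial_\tau^je|\le C_{ij}\jb\sigma^{a-i}\jb\tau^{b-j}$ for all
$i,j$, and use the word \emph{symbol} likewise for functions of $\tau$ or of $z$
alone. Throughout, $m\ge10$ is an integer and $s=m-\frac12$.

\section{The Exactly Solvable Linearized Problem}\label{sec:lin}
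The intensity of the Peregrine solution and the linearized operator are
\[
\rho=|P|^2=1+\frac{8(1+t^2-x^2)}{D^2},\qquad
\op Lw=iw_t+w_{xx}+(\rho-\tfrac12)w+\tfrac12P^2w^* .
\]
The operator $\op L$ is symmetric for $\jb{\cdot,\cdot}$. It is known that
$\op Lw=0$ is solved by squared eigenfunctions \cite{BM,CS}. We first express these
solutions through a differential operator, and then use that operator to solve the
inhomogeneous equation.

\subsection{Reduction to constant coefficients.}
Let $\op Q=\partial_t^2+\partial_x^2+\partial_x^4$. For real functions
$\psi,\gamma$ put $\Omega=\psi_{xx}-i\gamma$ and
\begin{equation}
\op S(\psi,\gamma)=\Omega_{xx}-\frac{4x}{D}\Omega_x+(x\psi_{xx}-\psi_x)P_x
+(t\psi_{xx}+\gamma)P_t,\qquad \op S\psi=\op S(\psi,\psi_t).
\end{equation}
Substitution shows that $\op Q$ and $\op S$ both annihilate the polynomials
\begin{equation}\label{kernel}
1,\qquad x^2-t^2,\qquad x^4t-2x^2t^3+\tfrac15t^5+6x^2t-6t^3-3t .
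\end{equation}

\begin{lemma}
For all smooth real $\psi,\gamma$,
\begin{gather}
\op L\op S(\psi,\gamma)=i\op S(\psi_t-\gamma,\ \gamma_t+\psi_{xx}+\psi_{xxxx}),\label{inter}\\
\delta[\psi]:=\re(P^*\op S\psi)=\partial_x^2\Big(\psi_{xx}
-\frac4D(\psi_{xx}+x\psi_x-t\psi_t)\Big).\label{delta}
\end{gather}
\end{lemma}
\begin{proof}
Put $a=-4x/D$ and $b=xP_x+tP_t$. The time derivatives of $\psi,\gamma$ cancel in
(\ref{inter}). The difference of the two sides is a combination of
$\Omega_{xx},\Omega_{xx}^*,\Omega_x,\Omega_x^*,\psi_x,\gamma,\psi_{xx}$. The first
four coefficients are
\begin{gather*}
\rho-1+2a_x,\qquad b-iP_t+\tfrac12(P^2-1),\\
ia_t+a_{xx}+(\rho-1)a+b_x+iP_{xt},\qquad \tfrac12a(P^2-1)+b_x-P_x-iP_{xt},
\end{gather*}
and they vanish by the formula for $P$. The next two are $-\op LP_x=0$ and
$\op LP_t=0$. The last vanishes because (\ref{inter}) holds for
$(\psi,\gamma)=(x^2-t^2,-2t)$. In (\ref{delta}) all coefficients except that of
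$\psi_{xx}$ are matched using $\rho=1+4\partial_x^2\log D$, and the same test
polynomial matches the last.
\end{proof}

\subsection{Radiation and moments.}
The symbol of $\op Q$ is
$\xi^4-\xi^2-\tau^2=(\xi^2-\kappa^2)(\xi^2+\kappa^2-1)$, where
\begin{equation}\label{kappa}
\kappa(\tau)=\Big(\tfrac12+\sqrt{\tfrac14+\tau^2}\Big)^{1/2}
=1+\tfrac12\tau^2+O(\tau^4),\qquad|\kappa'|\le8^{-1/2}.
\end{equation}
The function $\kappa$ is an even real-analytic symbol of order $1/2$. The real
zeros of the symbol of $\op Q$ are the two curves $\xi=\pm\kappa(\tau)$ and the
origin. The curves carry the modes
$\psi_\tau=\kappa^{-4}\cos\kappa x\cos\tau t$, and the origin carries polynomials.
Let $\op P_N$ be a complement of $\operatorname{span}\{1,x^2-t^2\}$ among the
polynomial solutions of $\op Qp=0$ that have degree at most $N$ and are even in
both variables. Fix a basis $p_1,\dots,p_d$ of it. The \emph{radiation} and the
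\emph{moments} of a symmetric forcing $F$ are collected in
\[
\op RF(\tau)=\jb{F,\op S\psi_\tau},\qquad
\op TF=\big(\op RF,\jb{F,\op Sp_1},\dots,\jb{F,\op Sp_d}\big).
\]
Here $\op Sp_i=O(\jb z^{N-3})$, and $\op S\psi_\tau$ is a finite sum of terms
$c(\tau)b(z)e^{i(\pm\kappa x\pm\tau t)}$ with $b,c$ symbols of order zero. The
Sobolev inequality in $\xi$ therefore gives, for $M\ge N$,
\begin{equation}\label{trace}
\|\op TF\|_{Z^m_M\times\R^d}\le C\|F\|_{H^m_{M+1}} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{cq}]
Let $V=(\rho-1)^2=64(D^{-2}-4x^2D^{-3}+4x^4D^{-4})$. By (\ref{delta}),
\[
R_0:=\op R(VP)(0)=\iint\Big(V\cos x+\frac{4V_{xx}}D(\cos x+x\sin x)\Big)dx\,dt .
\]
Insert $(n-1)!\,D^{-n}=\int_0^\infty(2q)^{-n}e^{-D/2q}\,dq/q$ and evaluate the
Gaussian integrals. In terms of modified Bessel functions,
\[
R_0=\frac{16\pi}9\int_0^\infty\Big(2q+2+\frac9q+\frac6{q^2}-\frac3{q^3}\Big)
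e^{-(q+1/q)/2}\frac{dq}q=-\frac{128\pi}9\big(K_0(1)+K_1(1)\big)\ne0 .
\]
Now let $u=P+v$ with $\|v\|_*\le1$. Then $\op Lv+\epsilon VP=E$, where
\[
\jb z^2|E|+\jb z^3|E_x|\le C(\|v\|_*^2+|\epsilon|\|v\|_*).
\]
Pair this equation with $\chi(z/L)\op S\psi_0$, where $\chi\in C_c^\infty$ equals
$1$ near the origin. In the terms containing $v$ or $E$, integrate $e^{\pm ix}$ by
parts once. Since $\op L\op S\psi_0=0$, the term $\op Lv$ contributes $O(1/L)$.
Letting $L\to\infty$ gives
$|\epsilon R_0|\le C(\|v\|_*^2+|\epsilon|\|v\|_*)$, which implies the claim.
\end{proof}

\subsection{Localized solutions.}
Radiation and moments are the only obstructions to a localized response.

\begin{prop}\label{solve}
There is an integer $c_0=c_0(m)$ such that the following holds for $N>c_0$. If
$F\in H^s_N$ is symmetric and $\op TF=0$, then $\op Lw=F$ has a symmetric solution
$w=\op EF$, linear in $F$, with $\|w\|_{H^m_{N-c_0}}\le C\|F\|_{H^s_N}$.
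\end{prop}
\begin{proof}
\emph{Division.} Define real $F_1,F_2$ by
$\jb{F,\op S(\psi,\gamma)}=\iint(F_1\psi+F_2\gamma)$. Then
$H=F_1-\partial_tF_2\in H^{s-4}_N$ is even in both variables, and $\hat H$
vanishes on $\xi=\pm\kappa$. By Hardy's inequality, division by each factor
$\xi\mp\kappa$ costs at most one derivative of $\hat H$.

To treat the origin, consider $p\mapsto\iint Hp$ on polynomials of degree at most
$N-3$. It vanishes when $\op Qp=0$, so it equals $\iint U_0\op Qp$ for some
$U_0\in C_c^\infty$ depending linearly on $H$. The transform of $H-\op QU_0$ is
$C^{N-2}$ and is $O(|(\xi,\tau)|^{N-2})$ at the origin, where the symbol has size
$\xi^2+\tau^2$. We conclude that $H=\op QU$ with $U\in H^{s-4}_{N-4}$ real and even
in both variables. With $U_1=-U_t-F_2$ and $U_2=U$,
\begin{equation}\label{adj}
-\partial_tU_1+(\partial_x^2+\partial_x^4)U_2=F_1,\qquad-U_1-\partial_tU_2=F_2 .
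\end{equation}

\emph{Construction of $w$.} For fixed $t$, the equation
$\op S(\psi,\gamma)=\varphi$ is a regular system of order six in $x$. For the
unknown
\[
(\psi,\ \jb z\psi_x,\ \jb z^2\psi_{xx},\ \jb z^3\psi_{xxx},\ \jb z\gamma,\ \jb z^2\gamma_x)
\]
its coefficient matrix is $O(\jb z^{-1})$, because $\nabla P=O(\jb z^{-2})$ and
$\re\nabla P=O(\jb z^{-3})$. By Gronwall's inequality its Cauchy kernel
$\mathbf G(x',x;t)$ has polynomial growth of a fixed degree.

The columns of $\mathbf G(\cdot,x;t)$ are null solutions. The even null solutions
form a three-dimensional space, spanned by the pairs $(\psi,\psi_t)$ from
(\ref{kernel}). For these, $\int(U_1\psi+U_2\psi_t)\,dx$ is constant in $t$ by
(\ref{adj}), and hence zero by decay. Odd null solutions are orthogonal to
$(U_1,U_2)$ by parity. Identifying $\mathbb C$ with $\R^2$, we may thus define
\[
-iw(x,t)=\int_x^\infty\mathbf G(x',x;t)^T\binom{U_1}{U_2}dx'
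=-\int_{-\infty}^x\mathbf G(x',x;t)^T\binom{U_1}{U_2}dx' .
\]
The two formulas give $w\in L^2_{N-c}$ with an absolute constant $c$. Given
$\varphi\in C_c^\infty$, solve $\op S(\psi,\gamma)=\varphi$ with zero data at
$x=-\infty$. By (\ref{inter}) and (\ref{adj}),
\[
\jb{w,\op L\varphi}=\iint\big(U_1(\psi_t-\gamma)
+U_2(\gamma_t+\psi_{xx}+\psi_{xxxx})\big)=\jb{F,\varphi}.
\]
So $\op Lw=F$, and averaging over the two reflections makes $w$ symmetric.

\emph{Regularity.} Let $\op D=i\partial_t+\partial_x^2$. The usual local smoothing
identity is
\[
-\jb{\op Dw,2bw_x+b'w}=\iint\big(2b'|w_x|^2-\tfrac12b'''|w|^2\big),\qquad b=b(x).
\]
Apply it to $t^lw$ with $b=x^{2j+1}$ and $j+l\le n-1$, and use
$|\tau|\le\xi^2+|\tau+\xi^2|$. After mollification and differentiation this gives
\[
\|w\|_{H^{a+1/2}_{n-1}}\le C\big(\|\op Dw\|_{H^a_n}+\|w\|_{H^a_n}\big).
\]
As $\op L-\op D$ has order zero, $2m$ applications finish the proof.
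\end{proof}

\section{Control of the Radiation by the Nonlinearity}\label{sec:control}
We now show that forcings of the form $g(\rho)P$ realize arbitrary radiation and
moments. By (\ref{delta}) and parity,
\begin{equation}\label{golden}
\begin{split}
\op R(g(\rho)P)(\tau)&=\iint g(\rho)\,q_\tau\,e^{i(\kappa x+\tau t)}dx\,dt,\\
q_\tau&=\Big(1-\frac i\kappa\partial_x\Big)^2
\Big[1-\frac4D\Big(1-\frac{ix}\kappa+\frac{i\tau t}{\kappa^2}\Big)\Big].
\end{split}
\end{equation}

\subsection{Level curves and statement of surjectivity.}
In the region $\{\rho>1\}=\{|x|<\jb t\}$ we label each level curve of $\rho$ by the
time $\sigma\ge0$ at which it meets the axis $x=0$. Then
\begin{equation}\label{sigma}
\rho=1+\frac8{\jb\sigma^2},\qquad\jb\sigma=\jb t\,\mu(y),\qquad
y=\frac x{\jb t},\qquad\mu(y)=\frac{1+y^2}{\sqrt{1-y^2}} .
\end{equation}
The function $\mu=1+\frac32y^2+\cdots$ is strictly convex. For $\tau>-\sqrt2$,
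which is equivalent to $\tau+\kappa>0$, put
\[
\lambda(\tau)=\max_{|y|<1}\frac{\tau+\kappa y}{\mu(y)}>0 .
\]
The maximum is nondegenerate and is attained at one point $y_*(\tau)\in(0,1)$. By
(\ref{kappa}), $\lambda'=(1+\kappa'y_*)/\mu(y_*)>0$. So $\lambda$ is an analytic
diffeomorphism onto $(0,\infty)$. For large $\tau$ it differs from
$\tau+\kappa^2/(6\tau)$ by a symbol of order $-1$.

We regard a real function $G(\sigma)$ as a radial function on an auxiliary plane,
and take its norms there. Define $g_G$ by $g_G(1+8\jb\sigma^{-2})=G(\sigma)$ and
$g_G=0$ on $[0,1]$.

\begin{prop}\label{onto}
Let $M\ge N\ge4$. There are $g_1,\dots,g_J\in C_c^\infty(1-\eta,1)$ and a bounded
linear map $\Pi:Z^m_M\times\R^d\to H^s_M\times\R^J$ such that, if
$\Pi(R,b)=(G,c)$, then $G$ is real and radial and
\[
\op T\Big(g_G(\rho)P+\sum c_ig_i(\rho)P\Big)=(R,b).
\]
\end{prop}

The proof rests on two lemmas. The first is proved in Appendix \ref{app:A}.

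\begin{lemma}\label{param}
There is a linear map $R\mapsto G=\Pi_0R$ into real radial functions, bounded from
$Z^a_b$ to $H^{a-1/2}_b$ for all $a,b$, such that
$\op R(g_G(\rho)P)=R+\op KR$, where $\op K:Z^a_b\to Z^{a+1/2}_{b+1}$ is bounded for
all $a,b$. Each moment of $g_G(\rho)P$ is the integral of $R$ against a Schwartz
function.
\end{lemma}

\begin{lemma}\label{unique}
Let $A$ be a real even Schwartz function, let $p\in\op P_N$, and put
$\delta_A=\int A(\tau)q_\tau e^{i(\kappa x+\tau t)}d\tau$. Suppose that
\begin{equation}\label{orth}
\iint g(\rho)\big(\delta_A+\delta[p]\big)dx\,dt=0
\quad\text{for all }g\in C_c^\infty\big((1-\eta,1)\cup(1,9)\big).
\end{equation}
Then $A=0$ and $p=0$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{onto}]
The operator $\op K$ is compact on $Z^m_M$, so
$R\mapsto\op T(g_{\Pi_0R}(\rho)P)$ is Fredholm. Let a functional $(A,p)$ annihilate
its range. Then $A+\op K^*A$ is a Schwartz function, and by iteration so is $A$. If
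$(A,p)$ also annihilates $\op T(g(\rho)P)$ for all $g$ as in (\ref{orth}), it is
zero by Lemma \ref{unique}. Hence finitely many such $g$ supply a complement of the
range. Their parts supported in $(1,9)$ have the form $g_G$ with
$G\in C_c^\infty$, and their other parts are the $g_i$.
\end{proof}

The rest of this section proves Lemma \ref{unique}. Intensities above the
background force $p=0$ and make $A$ analytic. Intensities just below the background
make $A$ vanish to infinite order at one point. This way of using analytic
regularity follows the support theorems of Boman and Quinto \cite{BQ}.

We record two facts. By (\ref{kappa}) and integration by parts in $\tau$,
\begin{equation}\label{cone}
\delta_A=O(\jb z^{-\infty})\quad\text{for }|t|\ge0.4|x| .
\end{equation}
Also, $\rho-1$ is a symbol of order $-2$ with leading part $8\re(t+ix)^{-2}$, and
its only critical points are $(0,0)$ and $(\pm\sqrt3,0)$. Away from these,
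\begin{equation}\label{grad}
|\nabla\rho|\asymp\jb z^{-3}.
\end{equation}

\subsection{The polynomial part.}
Suppose $p\ne0$. Its leading part is a nonzero multiple of $\re(x+it)^l$, with
$l=2n+4$ and $n\ge0$. By (\ref{delta}), the leading part of $\delta[p]$ is the same
multiple of $l(l-2)(l-3)(l-5)\re(x+it)^{2n}$. Use $G=\chi(\sigma/L)$ in
(\ref{orth}), where $0\le\chi\in C_c^\infty(0,\infty)$ and $\chi\not\equiv0$. By
(\ref{cone}), $\delta_A$ contributes $O(1)$ as $L\to\infty$. At large distances
$\sigma\sim|z|(\cos2\theta)^{-1/2}$, where $\theta$ is the angle from the $t$ axis.
The contribution of $p$, divided by $L^{2n+2}$, therefore tends to a nonzero
multiple of
\[
\int_{-\pi/2}^{\pi/2}\cos^{n+1}\phi\,\cos n\phi\,d\phi
=\frac{\pi\,(n+1)!}{2^{n+1}\Gamma(n+\frac32)\Gamma(\frac32)}>0 .
\]
This contradiction shows that $p=0$.

\subsection{Analyticity of the amplitude.}
By dominated convergence we may now use
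$G=\jb\sigma^{-3}\cos(\nu\jb\sigma)$ in (\ref{orth}), for any $\nu>0$. Expand
$q_\tau=\sum c_{abj}(\tau)(ix)^a(it)^bD^{-j}$. The coefficients are bounded and
real-analytic, $c_{000}=1$, and $a+b<2j$ in all other terms. Substituting
$x=y\jb t$ gives $\int A(\tau)K(\nu,\tau)\,d\tau=0$, where
\begin{equation}\label{K}
\begin{split}
K(\nu,\tau)&=\sum c_{abj}(\tau)\int_{-1}^1\frac{y^a}{\mu^3(1+y^2)^j}
(\partial_\omega^a\partial_\tau^b\Phi_j)(\nu\mu(y)+\kappa y,\tau)\,dy,\\
\Phi_j(\omega,\tau)&=\int\jb t^{-2j-2}\cos(\omega\jb t)e^{i\tau t}dt .
\end{split}
\end{equation}
The derivatives of $\Phi_j$ that occur are bounded. The formula for the fundamental
solution of the Klein--Gordon equation gives
\[
\partial_\omega^{2j+1}\Phi_j=(-1)^{j+1}\pi J_0\big(\sqrt{\omega^2-\tau^2}\big)
\big(1-1_{\tau>\omega}-1_{-\tau>\omega}\big).
\]
Thus $\Phi_j$ is a polynomial in $\omega$ for $|\omega|<|\tau|$. It is
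real-analytic for $\omega>|\tau|$, as one sees by splitting the cosine and rotating
the ends of the $t$ contour. Integrating downward in $\omega$ from that region, we
get
\begin{equation}\label{Phi}
\Phi_j=E_j+(\tau-\omega)_+^{2j+1}e_j(\omega,\tau)
+(-\tau-\omega)_+^{2j+1}e_j(\omega,-\tau),
\end{equation}
where $E_j,e_j$ are real-analytic on $\R^2$ and $e_j(\tau,\tau)\ne0$.

Fix $\tau_0>-\sqrt2$ and let $\nu$ vary near $\lambda(\tau_0)$. Choose $B$ large,
and then $\tau_1>|\tau_0|+1$ with $B\kappa(\tau)<|\tau|$ for $|\tau|\ge\tau_1$. Put
$\omega_1=B\kappa$ for $|\tau|>\tau_1$ and $\omega_1=\tau_1$ otherwise. Split the
integrals (\ref{K}) at the two points where $\omega=\nu\mu+\kappa y$ equals
$\omega_1$. The following three parts of $\int AK\,d\tau$ are analytic in $\nu$.
\begin{enumerate}
\item The part $\omega\ge\omega_1$. Use $\omega$ as the variable of integration.
Near $y=\pm1$, $y$ is a holomorphic function of $\mu^{-2}$. Since
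$\omega\ge B\kappa$, the contraction principle solves $\mu=(\omega-\kappa y)/\nu$
for $\nu$ in a complex disc independent of $\omega$ and $\tau$. All dependence on
$\nu$ is then in a holomorphic density of size $O(\omega^{-6})$.
\item The part $\omega\le\omega_1$, $|\tau|>\tau_1$. Here $|\omega|<|\tau|$, so
the integrand is polynomial in $\nu$. The endpoints are holomorphic on the same
disc, and the integral grows at most polynomially in $\tau$.
\item The terms $E_j$ in the part $\omega\le\omega_1$, $|\tau|\le\tau_1$.
\end{enumerate}
There remain the two singular terms of (\ref{Phi}) for $|\tau|\le\tau_1$. They
contribute equally, by evenness. The first gives
$\int(\tau-\nu\mu-\kappa y)_+\,e\,dy$ with $e$ analytic. Moreover $e\ne0$ where
$\tau=\nu\mu+\kappa y$, because all terms with $j>0$ vanish there to second order.

Let $\Delta=\tau-\min_y(\nu\mu+\kappa y)$. The analytic Morse lemma shows that this
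integral is $\Delta_+^{3/2}$ times an analytic function that does not vanish at
$\Delta=0$. Also $\partial_\tau\Delta>0$, and $\Delta=0$ exactly when
$\nu=\lambda(\tau)$. Write $\nu=\lambda(\tau')$ and take $b$ slightly larger than
$\tau_0$. For $\tau'<b$ the range $\tau\ge b$ contributes analytically. We have
shown that
\[
\int_{\tau'}^b(\tau-\tau')^{3/2}\tilde e(\tau',\tau)A(\tau)\,d\tau
\]
is analytic in $\tau'$ near $\tau_0$, with $\tilde e$ analytic and nonzero on the
diagonal.

Apply the half-integral $\int_{\tau''}^b(\tau'-\tau'')^{-1/2}(\cdot)\,d\tau'$,
which preserves analyticity at interior points. The kernel becomes
$(\tau-\tau'')^2$ times an analytic function that is nonzero on the diagonal. Three
differentiations give a Volterra equation of the second kind for $A$, with analytic
kernel and analytic right-hand side. Move its fixed endpoint to $\tau_0$, which
adds another analytic term. Picard iteration in a complex disc now shows that $A$
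is analytic near $\tau_0$. Since $A$ is even, it is analytic on $\R$.

\subsection{Vanishing at the edge of the unstable band.}
Suppose that $A=a_n\tau^{2n}+O(\tau^{2n+2})$ with $a_n\ne0$. In $\{\rho<1\}$ put
\[
\varsigma=\Big(\frac8{1-\rho}\Big)^{1/2}=\frac{D}{\sqrt{x^2-t^2-1}},\qquad
g(\rho)=\chi(\varsigma/L)e^{-i\varsigma},
\]
with $\chi$ as above. For large $L$ the real and imaginary parts of $g$ are
admissible in (\ref{orth}).

Where $|z|\le L^{1/2}$, (\ref{grad}) gives $|\nabla\varsigma|\ge cL^{3/2}$ on the
support of $g(\rho)$. All derivatives of $\delta_A$ are bounded, so each
integration by parts gains a factor $L^{-1}$ there. Together with (\ref{cone}),
this localizes the integral to $|t|\le|x|/2$, $|z|\asymp L$, up to
$O(L^{-\infty})$. After replacing $z$ by $Lz$, the phase is $L\Psi$, where
\[
\Psi=\kappa x+\tau t-\frac{|z|^2+L^{-2}}{\sqrt{x^2-t^2-L^{-2}}}.
\]
Consider first $L=\infty$. For $x<0$ we have $\Psi_x>0$. For $x>0$ and polar angle
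$\theta$ measured from the $x$ axis, $\nabla_z\Psi=0$ means
\[
(\kappa,\tau)=(\cos2\theta)^{-3/2}(\cos3\theta,\sin3\theta).
\]
Since $\kappa^2+\tau^2=\kappa^4$, this requires
$\cos^23\theta=(\cos2\theta)^{3/2}$. In our sector
$0<\cos3\theta<\cos2\theta<1$ unless $\theta=0$. So only a neighborhood of
$t=\tau=0$, $x>0$ contributes.

For each $x>0$ and large $L$, the point $t=\tau=0$ is critical in $(t,\tau)$. The
critical value is $O(L^{-2})$, and the Hessian is
\[
\begin{pmatrix}-3/x&1\\1&x\end{pmatrix}+O(L^{-2}).
\]
In the limit its determinant is $-4$ and the $\tau\tau$ entry of its inverse is
$3/(4x)$. Since $q_\tau(Lz)=1+O(1/L)$, stationary phase \cite[\S7.7]{Hor} gives
\[
\iint g(\rho)\delta_A\,dx\,dt=\pi L^{1-n}a_n(2n-1)!!\Big(\frac{3i}4\Big)^n
\Big(\int_0^\infty\chi(x)x^{-n}dx+o(1)\Big)\ne0 .
\]
This contradicts (\ref{orth}). Hence all Taylor coefficients of $A$ at $0$ vanish,
and $A=0$. The proof of Lemma \ref{unique} is complete. \qed

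\section{Construction of the Rogue Wave}\label{sec:nonlin}
The operator $\Pi$ loses half a derivative and $\op E$ regains it. This balance
would be destroyed if we kept $g$ fixed while $u$ varies, since differentiating
$g(|u|^2)$ costs a whole derivative. We therefore let the correspondence between
$G$ and $g$ follow the level curves of $|u|^2$. The result is proved in Appendix
\ref{app:B}.

\begin{prop}\label{para}
Given $k$, let $m$ be sufficiently large. There is an integer $c_1=c_1(m)$ such
that the following holds for all large $M$, with $N=M-c_1$ and $M'=N-c_0$. Let $v$
be symmetric and small in $H^m_{M'}$, let $u=P+v$, and let $G\in H^s_M$ be real and
radial. Write $\|v\|$ and $\|G\|$ for these norms. Then there is a real function
$g=g[v,G]$ on $[0,\max|u|^2]$, vanishing on $[0,1]$, with $g[0,G]=g_G$, such that
$\op F(v,G)=g(|u|^2)u$ satisfies
\begin{gather}
\|g\|_{C^k}+\|\op F(v,G)\|_{H^s_N}\le C\|G\|,\label{pa}\\
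\|\op T(\op F(v,G)-\op F(0,G))\|_{Z^m_M\times\R^d}\le C\|v\|\|G\|.\label{pb}
\end{gather}
Moreover, $\op F$ takes weakly convergent sequences of such pairs to uniformly
convergent sequences.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Take $m\ge k+2$ and $M$ as in Proposition \ref{para}, with $M'\ge k$ and
$2M'\ge M+1$. Let $g_0=\chi\cdot(h-f_0)$, where the cutoff $\chi$ equals $1$ on
$[0,1-\eta]$ and is supported in $[0,1)$. For
\begin{equation}\label{f}
f=f_0+g_0+\sum c_ig_i+g[v,G],
\end{equation}
equation (\ref{nls}) reads $\op Lv+\op F(0,G)+\sum c_ig_i(\rho)P+F=0$, where
\begin{align*}
F={}&\tfrac12(P^*v^2+2P|v|^2+|v|^2v)+g_0(|u|^2)u\\
&+\sum c_i\big(g_i(|u|^2)u-g_i(\rho)P\big)+\op F(v,G)-\op F(0,G).
\end{align*}
The terms containing $g_0,\dots,g_J$ are supported in a fixed compact set. By
(\ref{trace}), (\ref{pa}) and (\ref{pb}),
\begin{align*}
\|\op TF\|_{Z^m_M\times\R^d}&\le C\epsilon+C\|v\|(\|v\|+|c|+\|G\|),\\
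\|F\|_{H^s_N}&\le C\epsilon+C\|v\|(\|v\|+|c|)+C\|G\| .
\end{align*}
Define a map $(v,G,c)\mapsto(v',G',c')$ by
\[
(G',c')=-\Pi\op TF,\qquad v'=-\op E\Big(F+\op F(0,G')+\sum c_i'g_i(\rho)P\Big).
\]
The argument of $\op E$ is annihilated by $\op T$, so Proposition \ref{solve}
applies. Choose $C_1$ large, then $C_2$ large, and then $\epsilon_0$ small. The map
then preserves the set
\[
\|G\|+|c|\le C_1\epsilon,\qquad\|v\|\le C_2\epsilon .
\]
This set is convex, and compact and metrizable in the weak topology.

Along a weakly convergent sequence, $F$ is bounded in $H^s_N$ and converges locally
uniformly, hence weakly. Then $\op TF$ converges pointwise and is bounded, so it
also converges weakly. The map is thus weakly continuous, and the
Schauder--Tychonoff theorem gives a fixed point. At that point $u=P+v$ solves
(\ref{nls}) with the nonlinearity (\ref{f}), and the bound on $u-P$ is the Sobolev
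inequality. Finally, $\max|u|^2=9+O(\epsilon)$. Continue $f$ beyond this value by
its Taylor polynomial of degree $k$, and join it to $h$ by a cutoff on $[9.5,10]$.
\end{proof}

\section{Conclusions}
Localization in both space and time is not confined to the integrable equation. It
requires the radiation to vanish at every frequency, and the nonlinearity has enough
freedom to achieve this even after its values at lower intensities are prescribed.

The nonlinearities constructed here have any desired finite smoothness, but
$\epsilon_0$ depends on $k$, and we have not produced a $C^\infty$ or analytic
example. Theorem \ref{cq} concerns localized solutions near $P$. It does not
exclude a Peregrine-like core with a slowly decaying oscillatory tail, which is a
possible interpretation of the computations in \cite{WKW}.

\appendix
\section{Oscillatory Integrals of Radial Functions}\label{app:A}
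Here we prove Lemma \ref{param}. Coordinates in the auxiliary plane are $(Y,t)$,
with $\sigma=|(Y,t)|$, and the dual variable is $\zeta=(\zeta_1,\zeta_2)$.

\subsection{The gain of half a derivative.}
\begin{lemma}\label{half}
Let $\Lambda=2^j$, $j\ge0$. Let $G$ be radial, with $\hat G$ supported in
$|\zeta|\le2\Lambda$, and also in $|\zeta|\ge\Lambda/2$ if $j>0$. On a disc
$\sigma<n$, $n\ge1$, let $X$ be real and smooth with $X(0,t)=0$, and let $b$ be
smooth with compact support. Suppose that $l\ge6$, $B\ge1$, and
\[
|\partial^\alpha X|\le B^{|\alpha|}\quad(1\le|\alpha|\le l),\qquad
|\partial^\alpha b|\le\beta B^{|\alpha|}\quad(|\alpha|\le l).
\]
For $a\in\{0,1,2\}$ put
$I(\tau)=\iint G\,(\kappa Y)^a\,b\,e^{i(\kappa X+\tau t)}dY\,dt$. Then
\begin{align}
\|I\|_{L^2(|\tau|\le4\Lambda)}&\le C\beta B^7\Lambda^{-1/2}\|G\|_{L^2_4},\label{near}\\
|I(\tau)|&\le C_l\,n^4\beta B^l(\Lambda+|\tau|)^{2-l/2}\|G\|_{L^2}
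\quad\text{if }|\tau|\notin[\Lambda/4,4\Lambda].\label{far}
\end{align}
\end{lemma}
\begin{proof}
The transform of $(\kappa Y)^abe^{i\kappa X}$ is
$O(n^4\beta B^l\kappa^{l+2}\jb\zeta^{-l})$. Since
$\|\hat G\|_{L^1}\le C\Lambda\|G\|_{L^2}$ and $\kappa^2\le C\jb\tau$, this gives
(\ref{far}).

For (\ref{near}), write $G=(1-\Lambda^{-1}\partial_Y^2)^3G^\flat$ and
$\omega=\zeta_1/\sqrt\Lambda$. For $j>0$, on the support of $\hat G$ we have
$\partial_\omega|\zeta|=O(|\omega|)$, and the higher $\omega$ derivatives of
$|\zeta|$ are bounded. Hence for $i\le4$,
\[
|\partial_\omega^i\hat G^\flat|\le C\jb\omega^{-2}\sum_{i'\le4}|\hat G^{(i')}(|\zeta|)| .
\]
The angular mean of $\jb\omega^{-4}$ is $O(\Lambda^{-1/2})$, so
\begin{equation}\label{flat}
\|\jb{\sqrt\Lambda\,Y}^4G^\flat\|_{L^2}\le C\Lambda^{-1/4}\|G\|_{L^2_4}.
\end{equation}
For $j=0$ this is immediate. Now freeze $\kappa$ at a value $\xi$ with
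$|\xi|\le C\sqrt\Lambda$, and let $W(\xi,t)=\int G(\xi Y)^abe^{i\xi X}dY$. Moving
$(1-\Lambda^{-1}\partial_Y^2)^3$ onto the amplitude and using $|X|\le B|Y|$, we get
\[
|W|+\sqrt\Lambda\,|W_\xi|\le C\beta B^7\int|G^\flat|\jb{\sqrt\Lambda\,Y}^3dY .
\]
By Cauchy--Schwarz and (\ref{flat}), the $L^2(dt)$ norm of this is bounded by the
right-hand side of (\ref{near}). Plancherel's theorem in $t$ and the Sobolev
inequality on $|\xi|\le C\sqrt\Lambda$ allow us to set $\xi=\kappa(\tau)$.
\end{proof}

\subsection{The approximate inverse.}
Call an operator \emph{negligible} if it has a Schwartz function as its kernel. Let
$P_0(t)=P(0,t)=(t-3i)/(t+i)$ and $\alpha(\tau)=(\mu^3\mu'')^{-1/2}(y_*(\tau))$. For
large $\tau$, $\alpha-3^{-1/2}$ is a symbol of order $-1$. Let
$\nu_0=\lambda(-1)/2$. Let $\vartheta_1$ be a smooth cutoff supported in
$\tau>-\sqrt2$ and equal to $1$ where $\lambda\ge\nu_0/2$. Our model for the
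radiation is $r_G(\tau)+r_G(-\tau)$, where
\[
r_G(\tau)=\vartheta_1\alpha\iint P_0(t)\,G\,e^{i\lambda t}dY\,dt
=\vartheta_1\alpha\,\big[P_0(-i\partial_\nu)\hat G\big](\lambda(\tau))
\]
and $\hat G(\nu)=\iint Ge^{i\nu t}dY\,dt$.

Choose a smooth $\vartheta$ supported in $[-1,\infty)$ with
$\vartheta(\tau)+\vartheta(-\tau)=1$. Given $R$, define $H$, supported in
$[2\nu_0,\infty)$, by $H(\lambda(\tau))=\vartheta R/\alpha$. Define $G=\Pi_0R$ by
\[
\hat G(\nu)=\chi(\nu)\big[P_0(-i\partial_\nu)^{-1}H\big](\nu),\qquad\nu\ge0,
\]
where $\chi=0$ for $\nu\le\nu_0$ and $\chi=1$ for $\nu\ge3\nu_0/2$. Each of
$P_0(-i\partial_\nu)^{\pm1}$ is the identity plus convolution with a real one-sided
decaying exponential. Hence $\Pi_0$ has the stated bounds, and $r_G=\vartheta R$ up
to a negligible operator.

It remains to compare (\ref{golden}) with the model. Using a smooth radial cutoff,
we split $G=G_{\rm in}+G_{\rm out}$, with $\sigma\le2$ on the support of the first
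part and $\sigma\ge1$ on that of the second.

\emph{The inner part.} Both expressions are smooth and even in $\tau$, so only
large positive $\tau$ matter. The equation $\rho(X,t)=\rho(0,|(Y,t)|)$, with $X$ of
the sign of $Y$, defines a smooth change of variables $x=X(Y,t)$; see
(\ref{morse}). Here $X=Y/\sqrt3+O(Y^3)$. Also $q_\tau-P$ has order $-1/2$ in
$\tau$. Therefore
\[
q_\tau(X,t)X_Ye^{i\kappa X}-3^{-1/2}P_0(t)e^{i\kappa Y/\sqrt3}
\]
is a sum of averages of terms $c(\tau)(\kappa Y)^{a'}b(Y,t)e^{i\kappa\tilde X}$.
In these terms $c$ has order $-1/2$, $a'\le2$, and $\tilde X$ is a convex
combination of $X$ and $Y/\sqrt3$. Derivatives in $\tau$ preserve this form. By
Lemma \ref{half}, summed over dyadic frequencies, these terms map $H^{a-1/2}$ into
$Z^{a+1/2}_b$ for every $b$.

Let $W(\nu,\theta)$ be the transform of $P_0G_{\rm in}$ in polar coordinates, with
$\theta$ measured from the $\zeta_2$ axis. Since $G_{\rm in}$ is radial and
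compactly supported, all derivatives of $W$ lie in $L^2(\nu^{2a}d\nu\,d\theta)$ on
$\nu\ge1$. The polar coordinates of $(\kappa/\sqrt3,\tau)$ differ from
$(\lambda,0)$ by symbols of order $-1/2$. The mean value theorem and the Sobolev
inequality give the same gain for the remaining difference.

\emph{The outer part: stationary points.} For $\tau$ in the support of
$\vartheta_1$, let $\op N_\tau$ be the set where $t>0$ and $y$ is within a small
fixed distance of $y_*(\tau)$. When $\sigma+|\tau|$ is large, we use smooth cutoffs
to extract from (\ref{golden}) the contributions of $\pm\op N_\tau$, with weight
$\vartheta_1(\tau)$. We also extract their mirror images under
$(t,\tau)\mapsto(-t,-\tau)$. On bounded sets of $(\sigma,\tau)$ the model kernel is
negligible.

In the coordinates $(\sigma,y)$ on $\op N_\tau$, with $e=\sigma^{-2}$, the phase is
\[
\kappa x+\tau t=\frac\sigma\mu\Big(\kappa y\sqrt{1+e}+\tau\sqrt{1-e(\mu^2-1)}\Big),
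\]
and $dx\,dt=\sigma\mu^{-2}(1+e)^{1/2}(1-e(\mu^2-1))^{-1/2}d\sigma\,dy$. At $e=0$
the critical value in $y$ is $\sigma\lambda$, and the second derivative is
$-\sigma\lambda\mu''/\mu$. For large $\tau$, the phase divided by $\sigma\tau$ is
smooth in $(y,\kappa/\tau,e)$, and its critical value is
$1+\kappa^2/(6\tau^2)+O(\kappa^4/\tau^4)$ for every $e\in[0,1]$. So the critical
value of the phase is $\sigma\lambda$ modulo $S^{-1,-1}$.

At $\kappa/\tau=0$ the factors $\sqrt{1+e}$ from the Jacobian and the Hessian
cancel. At the critical point, $q_\tau=P_0(\sigma)$ modulo $S^{-1,-1/2}$.
Stationary phase with parameters \cite[\S7.7]{Hor} now shows that $\pm\op N_\tau$
contribute the integral of $G_{\rm out}(\sigma)\,d\sigma$ against
\[
2\vartheta_1\alpha\sqrt{2\pi\sigma/\lambda}\;
\re\Big[e^{i\sigma\lambda-i\pi/4}\big(P_0(\sigma)+e_1\big)\Big],
\qquad e_1\in S^{-1,-1/2}.
\]
Stationary phase on circles gives the same form for the kernel of $r_G$. The
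difference therefore acts on $\sigma^{1/2}G_{\rm out}\in H^{a-1/2}_b(\R)$ by
kernels $e^{\pm i\sigma\lambda}e_2$ with $e_2\in S^{-1,-1}$. Pseudodifferential
operators with such symbols gain one derivative and one weight on every weighted
Sobolev space \cite[Ch.~3]{Cor}. So the difference lies in $Z^{a+1/2}_{b+1}$.

\emph{The outer part: the remainder.} Write
$2\pi G=\int_{\nu_0}^\infty\hat G(\nu)J_0(\nu\sigma)\nu\,d\nu$, and write $J_0$ as a
sum of symbols times $e^{\mp i\nu\sigma}$. By the reflection $z\mapsto-z$ it
suffices to treat the upper sign. We claim that, on the support of what was not
extracted and for $\sigma+\nu+|\tau|$ large,
\begin{equation}\label{nonstat}
|\nu\nabla\sigma-(\kappa,\tau)|\ge c(\nu|\nabla\sigma|+\jb\tau).
\end{equation}
By (\ref{sigma}) and (\ref{grad}),
\[
\nabla\jb\sigma=\Big(\mu',\ (\mu-y\mu')\frac t{\jb t}\Big),\qquad
|\nabla\sigma|\asymp\frac{\sigma^3}{\jb z^3}\ge c,\qquad
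|\partial^j\sigma|\le C_j\sigma\Big(\frac{|\nabla\sigma|}\sigma\Big)^j .
\]
Suppose the ratio of the two sides of (\ref{nonstat}) tends to zero along a
sequence. If $|\tau|\to\infty$, then $\sigma_x/|\nabla\sigma|\to0$, so $y\to0$ and
$t$ has the sign of $\tau$. If $\tau$ stays bounded, so do $\nu$ and $\mu'(y)$, and
hence $t\to\pm\infty$ along a subsequence. In the limit $\nu\mu'=\kappa$ and
$\nu(\mu-y\mu')=\pm\tau$, which means $\nu=\lambda(\pm\tau)$ and $y=y_*(\pm\tau)$.
In both cases the sequence enters an extracted region. This proves (\ref{nonstat}).

Each integration by parts in $z$ now gains a factor
\[
C\min\big((\nu\sigma)^{-1},\ \sigma^2\jb\tau^{-1}\big)\le C(\nu\sigma\jb\tau)^{-1/4},
\]
so the remainder is negligible. The same integration by parts, with phase
$\nu\sigma$ alone, treats the outer part of each moment. The inner part of a moment
pairs $G$ with a function in $C_c^\infty$. This completes the proof of Lemma
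\ref{param}. \qed

\section{Estimates for the Perturbed Level Curves}\label{app:B}
Here we prove Proposition \ref{para}. Each dyadic piece of $G$ is transported by
its own smoothed change of variables, an idea taken from Alinhac's paracomposition
\cite{Ali}. Constants may depend on $M$, but \emph{the exponents in the factors
$n^C$ do not}.

\subsection{Straightening the level curves.}
Let $v$ be symmetric and small, and put $\rho_v=|P+v|^2$. Since
$\rho_x=-16x(3\jb t^2-x^2)/D^3$, we have $-x^{-1}\partial_x\rho_v\ge c\jb t^{-4}$
for $|x|\le\frac32\jb t$. Outside that region $\rho_v<1$. Likewise
$-\sigma^{-1}\partial_\sigma\rho_v(0,\sigma)\ge c\jb\sigma^{-4}$. In particular
$r_v=\rho_v(0,0)$ is the maximum of $\rho_v$.

Thus $\rho_v(X,t)=\rho_v(0,|(Y,t)|)$ has a unique solution $X=X_v(Y,t)$ with the
sign of $Y$, and $|X|\le\frac32\jb t$. Subtract both sides from $\rho_v(0,t)$ and
use Taylor's formula in $X$ and in $Y$. The equation becomes
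\begin{equation}\label{morse}
X\sqrt{A_v(X,t)}=Y\sqrt{B_v(Y,t)},
\end{equation}
where $A_v,B_v$ are averages of second derivatives, linear in $\rho_v$. On
$\sigma\le n+3$, the functions $A_v,B_v$, and the derivatives of the two sides in
$X$ and $Y$ respectively, are at least $cn^{-C}$. So for smooth $v$ the map
$(Y,t)\mapsto(X_v,t)$ is a diffeomorphism of $\R^2$ onto $\{\rho_v>1\}$.

Let $v_j$ be a smooth radial Fourier truncation of $v$ at frequency
$2^{\gamma j}$, plus a multiple of a fixed even bump function chosen so that
$v_j(0)=v(0)$. Then
\begin{equation}\label{moll}
\|v_j\|_{H^{m+l}_{M'}}\le C_l2^{\gamma jl}\|v\|,\qquad
\|v-v_j\|_{H^2_{M'}}\le C2^{-\gamma j(m-2)}\|v\| .
\end{equation}
Differentiate (\ref{morse}) with $\theta v_j$ in place of $v$, where
$0\le\theta\le1$. In a derivative of order $l$, each term contains $O(l+1)$
derivatives of $v_j$ in total. We can therefore fix an absolute constant
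$\gamma>0$, and then take $m$ large, so that the following bounds hold on
$\sigma\le n+3$.
\begin{itemize}
\item[(i)] The derivatives of order $l$ of $X_{\theta v_j}$ and of the inverse
change of variables are $O(n^C)$ for $l\le10$, and $O(n^{C(l)}2^{jl/8})$ for all
$l$. The same is true of the inverse of $\sigma^2\mapsto\rho_{v_j}(0,\sigma)$.
\item[(ii)] The function $\partial_\theta X_{\theta v_j}$ is odd in $Y$ and obeys
the same bounds with an additional factor $\|v\|\jb t^{-M'}$.
\end{itemize}
The factor in (ii) appears because (\ref{morse}) involves $v$ only at points with
$|z|\ge|t|$. We also require $\gamma(m-2)\ge4$ and $s>2k+1$.

\subsection{Definition of the nonlinearity and Sobolev bounds.}
Let $\{\chi_n\}_{n\ge1}$ be a uniformly smooth radial partition of unity with
$|\sigma-n|\le2$ on the support of $\chi_n$. Let $\tilde\chi_n$ be slightly wider
cutoffs, and let $\Delta_j$ be radial Littlewood--Paley projections. Put
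$G_{nj}=\tilde\chi_n\Delta_j(\chi_nG)$ and $a_{nj}=\|\Delta_j(\chi_nG)\|_{L^2_4}$.
Then $G=\sum G_{nj}$ and
\begin{equation}\label{anj}
\Big(\sum_j2^{2js}a_{nj}^2\Big)^{1/2}\le Cn^{4-M}\|G\| .
\end{equation}
Define $g_{nj}$ on $[0,r_v]$ by $g_{nj}(\rho_{v_j}(0,\sigma))=G_{nj}(\sigma)$ and
$g_{nj}=0$ on $[0,1]$. Set $g[v,G]=\sum g_{nj}$, so that $g[0,G]=g_G$. Bernstein's
inequality, the evenness of $G_{nj}$ in $\sigma$, and (i) give
\begin{equation}\label{gl}
|g_{nj}^{(l)}(r)|\le Cn^C2^ja_{nj}\Big(\frac{2^j}{\sqrt{r_v-r}+2^{-j}}\Big)^l,
\qquad l\le m+1 .
\end{equation}
With (\ref{anj}) this proves the $C^k$ bound in (\ref{pa}). It also shows that the
series for $\op F$ converges in the supremum norm, uniformly for bounded $G$ and
small $v$. Each term takes weakly convergent sequences to uniformly convergent
ones, so the same is true of $\op F$.

Put $u_j=P+v_j$ and split $g_{nj}(|u|^2)u=F_{nj}+E_{nj}$, where
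$F_{nj}=g_{nj}(|u_j|^2)u_j$. Both terms are supported in $|z|\le Cn$.

To estimate $E_{nj}$, let $\tilde u=u_j+\theta(v-v_j)$, and let $\Phi$ be the real
differential of $w\mapsto g_{nj}(|w|^2)w$. Then
$E_{nj}=\int_0^1\Phi(\tilde u)(v-v_j)\,d\theta$. The function $r_v-|\tilde u|^2$ is
nonnegative and has bounded second derivatives, so
\[
\big|\nabla|\tilde u|^2\big|\le C(r_v-|\tilde u|^2)^{1/2}.
\]
In the chain rule of order $i\le m$, a term containing $g_{nj}^{(l)}$ has at least
$2l-i$ first order factors. The product of its other factors is bounded in $L^2$ on
the support by $Cn$. Hence (\ref{gl}) gives
\[
\|\Phi(\tilde u)\|_{L^\infty}\le Cn^C2^{3j}a_{nj},\qquad
\|\Phi(\tilde u)\|_{H^m}\le Cn^C2^{j(m+3)}a_{nj}.
\]
The product estimate in $H^m$, (\ref{moll}) and $\gamma(m-2)\ge4$ yield
\begin{equation}\label{Enj}
\|E_{nj}\|_{H^m_{M'}}\le Cn^C2^{j(m-1)}a_{nj}\|v\| .
\end{equation}

The term $F_{nj}$ is $u_j$ times $G_{nj}$ composed with the inverse change of
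variables. By (i), $\|F_{nj}\|_{H^i}\le Cn^C2^{ji}a_{nj}$ for $i=0$ and $i=m$.
Since $0<s<m$, the standard dyadic summation gives
$\|\sum_jF_{nj}\|_{H^s}\le Cn^{C-M}\|G\|$. Choose $c_1\ge C+2$, with this exponent
$C$. Then $\sum F_{nj}$ converges in $H^s_N$.

Now $M-M'=c_0+c_1$ is fixed. For large $M$, (\ref{Enj}) and (\ref{anj}) give
\begin{equation}\label{Esum}
\sum_{n,j}\|E_{nj}\|_{H^m_{M+1}}\le C\|v\|\|G\| .
\end{equation}
This finishes the proof of (\ref{pa}).

\subsection{The change in the radiation.}
By (\ref{trace}) and (\ref{Esum}), it remains to prove (\ref{pb}) for
$\sum F_{nj}$. Let $F_{nj}^\theta$ be defined like $F_{nj}$, with $\theta v_j$ in
place of $v_j$ throughout. Then $\sum F^0_{nj}=\op F(0,G)$. Change variables to
$x=X=X_{\theta v_j}(Y,t)$. The derivatives of $\op RF_{nj}^\theta$ in $\tau$ of
order at most $M$ are real parts of finite sums of terms
\[
c(\tau)\iint\Delta_j(\chi_nG)\,\tilde\chi_n\,X^{i_1}t^{i_2}\,
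\big[b\cdot(P+\theta v_j)\big](X,t)\,X_Y\,e^{i(\pm\kappa X\pm\tau t)}dY\,dt,
\]
where $i_1+i_2\le M$ and $b,c$ are symbols of order zero.

The first factor in the integrand does not depend on $\theta$. A derivative in
$\theta$ either falls on the amplitude or produces the factor
$\pm i(\kappa Y)\,\partial_\theta X/Y$. In both cases Lemma \ref{half} applies. By
(ii), the new amplitude carries the factor $\|v\|\jb t^{M-M'}\le Cn^C\|v\|$.

For $|\tau|\le4\cdot2^j$, use (\ref{near}) with $l=6$, $B\le Cn^C$ and
$\beta\le Cn^C\|v\|$. For $|\tau|\notin[2^j/4,4\cdot2^j]$, use (\ref{far}) with
$l=4m+20$, $B\le Cn^C2^{j/8}$ and $\beta\le Cn^C2^{j/8}\|v\|$. The intervals
$[2^j/4,4\cdot2^j]$ have bounded overlap, so
\[
\Big\|\sum_j\partial_\theta\op RF_{nj}^\theta\Big\|_{Z^m_M}
\le Cn^C\|v\|\Big(\sum_j2^{2j(m-1/2)}a_{nj}^2\Big)^{1/2}
\le Cn^{C-M}\|v\|\|G\| .
\]
The same change of variables and Cauchy--Schwarz bound the $\theta$ derivative of
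each moment of $F^\theta_{nj}$ by $Cn^Ca_{nj}\|v\|$. Integrating in $\theta$ and
summing gives (\ref{pb}) for large $M$. This completes the proof of Proposition
\ref{para}. \qed

\begin{thebibliography}{99}\small
\bibitem{Ali} S. Alinhac, Paracomposition et op\'erateurs paradiff\'erentiels,
\emph{Comm. Partial Differential Equations} 11 (1986), 87--121.
\bibitem{ADA} A. Ankiewicz, N. Devine and N. Akhmediev, Are rogue waves robust
against perturbations?, \emph{Phys. Lett. A} 373 (2009), 3997--4000.
\bibitem{BM} D. Bilman and P. D. Miller, A robust inverse scattering transform for
the focusing nonlinear Schr\"odinger equation, arXiv:1710.06568.
\bibitem{BMW} B. Birnir, H. P. McKean and A. Weinstein, The rigidity of sine-Gordon
breathers, \emph{Comm. Pure Appl. Math.} 47 (1994), 1043--1051.
\bibitem{BQ} J. Boman and E. T. Quinto, Support theorems for real-analytic Radon
transforms, \emph{Duke Math. J.} 55 (1987), 943--948.
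\bibitem{CS} A. Calini and C. M. Schober, Linear instability of the Peregrine
breather: numerical and analytical investigations, arXiv:1803.06584.
\bibitem{Cha} A. Chabchoub, N. P. Hoffmann and N. Akhmediev, Rogue wave observation
in a water wave tank, \emph{Phys. Rev. Lett.} 106 (2011), 204502.
\bibitem{Cor} H. O. Cordes, \emph{The Technique of Pseudodifferential Operators},
Cambridge University Press, 1995.
\bibitem{Den} J. Denzler, Nonpersistence of breather families for the perturbed
sine Gordon equation, \emph{Comm. Math. Phys.} 158 (1993), 397--430.
\bibitem{Hen} D. Hennig, N. I. Karachalios, D. Mantzavinos, J. Cuevas-Maraver and
I. G. Stratis, On the proximity between the wave dynamics of the integrable
focusing nonlinear Schr\"odinger equation and its non-integrable generalizations,
arXiv:2307.16408.
\bibitem{Henn} J. Henninger, Rogue waves for semilinear wave equations,
arXiv:2606.07021.
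\bibitem{HCFK} C. Hoffmann, E. G. Charalampidis, D. J. Frantzeskakis and
P. G. Kevrekidis, Extreme events in near integrable lattices, arXiv:1710.04899.
\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators I}, 2nd ed., Springer, 1990.
\bibitem{Kib} B. Kibler et al., The Peregrine soliton in nonlinear fibre optics,
\emph{Nature Physics} 6 (2010), 790--795.
\bibitem{MSW} P. D. Miller, A. Soffer and M. I. Weinstein, Metastability of
breather modes of time dependent potentials, \emph{Nonlinearity} 13 (2000),
507--568.
\bibitem{Per} D. H. Peregrine, Water waves, nonlinear Schr\"odinger equations and
their solutions, \emph{J. Austral. Math. Soc. Ser. B} 25 (1983), 16--43.
\bibitem{PR} M. Plum and W. Reichel, Breathers and rogue waves for semilinear
curl-curl wave equations, arXiv:2212.04723.
\bibitem{ST} G. Schneider and N. Thorin, Approximate Peregrine solitons in
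dispersive nonlinear wave equations, arXiv:2507.01632.
\bibitem{WKW} C. B. Ward, P. G. Kevrekidis and N. Whitaker, Evaluating the
robustness of rogue waves under perturbations, arXiv:1712.03292.
\end{thebibliography}
\end{document}
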